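\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\T}{\mathsf{T}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \emph{#2}}

\title{Quadratic equations over free groups are NP-complete:\\ a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof, using neither surfaces nor standard
forms, that solvability of quadratic equations over a non-abelian free
group is NP-complete.
\end{abstract}

\section{Introduction}
Comerford and Edmunds \cite{CE} gave an algorithm that tells whether a
quadratic equation over a free group is solvable. Kharlampovich,
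Lys\"enok, Myasnikov and Touikan \cite{KLMT} showed that in rank at
least two this problem is NP-complete. Both halves of their proof rest
on Ol'shanskii's criterion \cite{Ol}, which expresses solvability of an
equation in standard form by gluing discs into surfaces. Membership in
NP also follows from the later polynomial bounds on shortest solutions.
These need either an elimination process and diagrams \cite{LM}, or
Wicks forms and Ol'shanskii's criterion \cite{KV}.

Here we obtain each half from a homomorphism to a small group. For
membership in NP (Theorem \ref{thm:np}) we rename the constants so that
they too occur exactly twice. An equation of this kind turns out to be
solvable in the free group as soon as it is solvable in an explicit
finite $2$-group (Proposition \ref{prop:parity}), and a solution there
is the certificate. The equation is taken as it is given, and
orientability and genus play no part. For NP-hardness (Theorem
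\ref{thm:hard}) we keep the equation of \cite{KLMT}, and replace their
study of tilings by a product of $2\times2$ matrices. The only theorem
we quote is the strong NP-completeness of 3-Partition.

Several ingredients have predecessors. Lemma \ref{lem:pairing} is the
usual argument of following cancellations along arcs \cite{GT,Cu}; see
\cite[Section 4]{SUW} for a recent account. Our changes of variables are
the familiar Nielsen moves on quadratic words, as in \cite{CE,LM}. It is
known that linear algebra mod $2$ computes the genus of a chord diagram
\cite{GT,Mo}, and Proposition \ref{prop:parity} is an algebraic relative
of the weak Hanani--Tutte theorem on surfaces \cite{CN,PSS}. Packing and
partition problems have been encoded in equations over metabelian groups
in \cite{LU,MU,UW}, and our matrices form such a group. What we believe
to be new is the reduction to a finite group, its direct proof, and the
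resulting certificate.

\section{Solvability is in NP}
Let $A$ and $X$ be disjoint finite sets of \emph{constants} and
\emph{variables}; both are called \emph{letters}. We write $F(A)$ for
the free group with basis $A$. Words need not be reduced, and an
\emph{occurrence} of a letter $y$ is an occurrence of $y$ or $y^{-1}$.
Let $W$ be a word over $A\cup X$. A \emph{solution} of $W=1$ in $F(A)$
is a homomorphism $F(A\cup X)\to F(A)$ that fixes every constant and
kills $W$. The equation is \emph{quadratic} if each variable in $W$
occurs exactly twice. (Allowing single occurrences changes nothing,
since an equation with one is always solvable.)

\subsection{Pairings}
\begin{definition}
A word is \emph{paired} if each letter in it, constant or variable,
occurs exactly twice. Let $W=1$ be quadratic. Suppose that the
occurrences of constants in $W$ are split into $n$ pairs, each made of
two occurrences of the same constant. Rename the two members of the
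$i$-th pair $p_i$, keeping their exponents. The resulting paired word,
with constants $P=\{p_1,\dots,p_n\}$, is called a \emph{pairing} of $W$.
\end{definition}

\begin{lemma}\label{lem:pairing}
A quadratic equation $W=1$ is solvable in $F(A)$ if and only if $W$ has
a pairing $Q$ such that $Q=1$ is solvable in $F(P)$.
\end{lemma}
\begin{proof}
Giving each $p_i$ its old name turns a solution of $Q=1$ into one of
$W=1$.

Conversely, let $\varphi$ solve $W=1$. Replace each variable $x$ in $W$
by the reduced word $\varphi(x)$, cancelling nothing. Fix a sequence of
cancellations that takes the resulting word to the empty word. Form a
multigraph on the positions of this word, with two kinds of edges: join
two positions if they cancel each other, and join them if they are the
two copies of one position in some $\varphi(x)$. The positions coming
from constants of $W$ have degree $1$ and all others have degree $2$. So
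the components are paths and cycles. Each component carries a single
element of $A$, and the ends of the paths define a pairing $Q$ of $W$.

Rename every position on the $i$-th path $p_i$, keeping its exponent,
and erase the positions on cycles. Because of the edges of the first
kind, the new word still cancels to the empty word. Because of those of
the second kind, it is obtained from $Q$ by substituting a word over $P$
for each variable.
\end{proof}

\subsection{A finite group}
Let $G_n$ be the group of pairs $(v,M)$, where $v\in\Ftwo^n$ is a row
vector and $M$ is an $n\times n$ matrix over $\Ftwo$, with
\[
(v,M)(v',M')=(v+v',\,M+M'+v^\T v'),\qquad (v,M)^{-1}=(v,\,M+v^\T v).
\]
(This is how Magnus expansions multiply, mod $2$ and up to degree $2$.)
Let $e_1,\dots,e_n$ be the standard basis of $\Ftwo^n$. A \emph{solution
of $Q=1$ in $G_n$} is a homomorphism $\theta\colon F(P\cup X)\to G_n$
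with $\theta(p_i)=(e_i,0)$ for all $i$ and $\theta(Q)=1$. We write
$v(U)$ for the vector part of $\theta(U)$, so $v(UV)=v(U)+v(V)$. The
elements $(0,M)$ are central and have square $1$. Consequently:
\begin{itemize}
\item[$(*)$] the image of a paired word under a homomorphism to $G_n$
depends only on the vector parts of the images of its letters.
\end{itemize}

\begin{proposition}\label{prop:parity}
Let $Q$ be a paired word over $P\cup X$. Then $Q=1$ is solvable in
$F(P)$ if and only if it is solvable in $G_n$.
\end{proposition}
\begin{proof}
The homomorphism $p_i\mapsto(e_i,0)$ takes solutions in $F(P)$ to
solutions in $G_n$. For the converse let $\theta$ be a solution in
$G_n$. We use induction on the number of constants occurring in $Q$. If
there are none, send all variables to $1$.

Otherwise let $p=p_i$ occur in $Q$. Call a letter $y$ \emph{odd} if the
$i$-th coordinate of $v(y)$ is $1$; thus $p$ is the only odd constant.
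We may invert $Q$, permute it cyclically, or apply an automorphism that
fixes every constant, since none of this affects solvability in either
group.

\step{1}{Make $p$ the only odd letter of $Q$.} Suppose that $Q$ contains
an odd variable. In the cyclic sequence of occurrences of odd letters,
some occurrence of $p$ is then followed by a variable. So, after a cyclic
permutation,
\[
Q=R\,x^{\delta}\,V,\qquad R=p^{\pm1}U,\qquad \delta=\pm1,
\]
where $x$ is an odd variable and $U$ has no odd letters. As $x$ does not
occur in $R$, the substitution $\sigma\colon x^\delta\mapsto
R^{-1}x^\delta$ is an automorphism. It removes $R$ from the front of $Q$
and inserts $R^{\pm1}$ beside the other occurrence of $x$. We get a
paired word in the same letters, with solution $\theta\sigma^{-1}$. This
solution gives $x^\delta$ the value $\theta(Rx^\delta)$, so $x$ is no
longer odd. The other letters keep their values. Repeat until $Q$ has no
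odd variable.

\step{2}{Read off row $i$.} We may now write $Q=pUp^{\varepsilon}V$,
where $\varepsilon=\pm1$ and $U,V$ have no odd letters. By $(*)$ we may
assume that $\theta(y)=(v(y),0)$ for every letter $y$. The matrix part
of a product $(v_1,M_1)\cdots(v_l,M_l)$ is
\begin{equation}\label{eq:matrix}
\sum_j\Bigl(M_j+v_j^\T\sum_{k>j}v_k\Bigr).
\end{equation}
For $\theta(Q)$, only the two terms where $j$ is an occurrence of $p$
contribute to row $i$. The first gives $v(U)+e_i+v(V)$. The second gives
$v(V)$ if $\varepsilon=1$, and $e_i+v(V)$ if $\varepsilon=-1$. The total
is zero. If $\varepsilon=1$ this says $v(U)=e_i$, which is impossible
because $U$ has no odd letters. Hence
\[
Q=pUp^{-1}V\qquad\text{and}\qquad v(U)=0.
\]

\step{3}{Remove $p$.} Suppose first that some variable $x$ occurs
exactly once in $U$, say $U=U_1x^\delta U_2$. Let $\tau$ be the
endomorphism $x^\delta\mapsto U_1^{-1}U_2^{-1}$ fixing the other
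letters. It kills $U$, so $\tau(Q)$ is represented by the word $Q'$
obtained by substituting for the one occurrence of $x$ in $V$. This word
is paired, and its constants are those of $Q$ other than $p$. Since
$v(U)=0$ we have $v(\tau(x))=v(x)$, and $(*)$ gives
$\theta(Q')=\theta\tau(Q)=\theta(Q)=1$. By induction $Q'=1$ has a
solution $\psi$ in $F(P)$. Then $\psi\tau$ solves $Q=1$.

Suppose now that no variable occurs exactly once in $U$. Then no
constant does either, because $v(U)=0$ and the $e_j$ are linearly
independent. So $U$ and $V$ have no letter in common. The word $UV$ is
paired, and $\theta(UV)=\theta(Q)=1$ because $\theta(U)$ is central. By
induction $UV=1$ has a solution $\psi$ in $F(P)$. Let $\alpha$ be the
automorphism that sends each letter $y$ of $U$, constant or variable, to
$pyp^{-1}$ and fixes the other letters. Then $\alpha(UV)=Q$ and
$\alpha(F(P))=F(P)$. Therefore $\alpha\psi\alpha^{-1}$ maps into $F(P)$,
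fixes every constant, and kills $Q$.
\end{proof}

\subsection{Certificates}
\begin{theorem}\label{thm:np}
Solvability of quadratic equations in $F(A)$ is in NP, even if $A$ is
part of the input.
\end{theorem}
\begin{proof}
A certificate for $W=1$ is a pairing $Q$ of $W$ together with a vector
$v(x)\in\Ftwo^n$ for each variable $x$ of $W$. As $n\le|W|/2$, it takes
$O(|W|^2)$ bits. The verifier checks that $Q$ is a pairing of $W$,
substitutes $(e_i,0)$ for $p_i$ and $(v(x),0)$ for $x$, and checks that
the resulting product of $|W|$ elements of $G_n$ is $1$. This takes
polynomial time. By Lemma \ref{lem:pairing}, Proposition
\ref{prop:parity} and $(*)$, some certificate is accepted exactly when
$W=1$ is solvable.
\end{proof}

The certificate in \cite{KLMT} has a linear number of symbols. This
refinement is not needed for NP-completeness, but we can recover it.

\begin{proposition}
The vectors may be left out of the certificate. What remains is the
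pairing, that is, one symbol $p_i$ for each occurrence of a constant in
$W$.
\end{proposition}
\begin{proof}
Given $Q=y_1^{\varepsilon_1}\cdots y_l^{\varepsilon_l}$, we must decide
in polynomial time whether suitable vectors exist. On the space $E$ of
functions $P\cup X\to\Ftwo$ consider the bilinear form
\[
\beta(f,g)=\sum_{j<k}f(y_j)g(y_k)+\sum_{\varepsilon_j=-1}f(y_j)g(y_j).
\]
It is symmetric, as $\sum_{j\ne k}f(y_j)g(y_k)=0$ for a paired word. If
$f_r(y)$ is the $r$-th coordinate of $v(y)$, the matrix
\eqref{eq:matrix} for $Q$ has entries $\beta(f_r,f_s)$. Let $H\le E$
consist of the functions vanishing on $P$. Then the vectors exist if and
only if $K+H=E$ for some subspace $K$ that is \emph{isotropic}, meaning
$\beta(K,K)=0$.

Such a $K$ lies in the subspace $E_0=\{f:\beta(f,f)=0\}$. So we check
that $E_0+H=E$, and replace $E,H$ by $E_0,H\cap E_0$. We may then factor
out the radical of $\beta$, since it can be added to $K$. Now $\beta$ is
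alternating and non-degenerate, say $\dim E=2d$.

We claim that $K$ exists if and only if $\dim H\ge d$. Necessity holds
because $\dim K\le d$. For sufficiency we use induction on $d$, and may
assume $H\ne E$. Then $H$ and $H^\perp$ are proper subspaces, so some
$f$ lies in neither. The space $H\cap f^\perp$ has dimension at least
$d-1$ and embeds in $f^\perp/\langle f\rangle$, which is non-degenerate
of dimension $2d-2$. Induction gives an isotropic $K\ni f$ with
$K+(H\cap f^\perp)=f^\perp$. Since $H\not\subseteq f^\perp$, we get
$K+H=E$. The whole test is thus Gaussian elimination.
\end{proof}

\section{Solvability is NP-hard}
\subsection{The packing problem}
\begin{problem}[Exact Bin Packing]\label{prob:pack}~
\begin{itemize}
\item INPUT: Positive integers $r_1,\dots,r_k,B,N$, written in unary.
\item QUESTION: Can the indices $1,\dots,k$ be divided into sets
$S_0,\dots,S_{N-1}$ with $\sum_{j\in S_i}r_j=B$ for every $i$?
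\end{itemize}
\end{problem}
The instances with $k=3N$, $\sum r_j=NB$ and $B/4<r_j<B/2$ make up
3-Partition, which is NP-complete even in unary \cite[Problem
SP15]{GJ}. So Problem \ref{prob:pack} is NP-hard.

\subsection{An equation of genus zero}
Let $a,b\in A$ be distinct, and put $[u,w]=u^{-1}w^{-1}uw$. Following
\cite{KLMT}, we attach to an instance of Problem \ref{prob:pack} the
quadratic equation
\begin{equation}\label{eq:pack}
\prod_{j=1}^k z_j^{-1}[a,b^{r_j}]z_j=[a^N,b^B],
\end{equation}
which can be written down in polynomial time.

\begin{theorem}\label{thm:hard}
Equation \eqref{eq:pack} is solvable in $F(A)$ if and only if the
instance has a packing. Hence solvability of quadratic equations in
$F(A)$ is NP-complete whenever $|A|\ge2$, and remains so for equations
of the form \eqref{eq:pack}.
\end{theorem}
\begin{proof}
Suppose that $S_0,\dots,S_{N-1}$ is a packing. We have the identities
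\[
[uv,w]=v^{-1}[u,w]v\cdot[v,w],\qquad [u,vw]=[u,w]\cdot w^{-1}[u,v]w.
\]
By the first, $[a^N,b^B]$ is a product of $N$ conjugates of $[a,b^B]$.
By the second, for each $i$ the element $[a,b^B]$ is a product of
conjugates of the $[a,b^{r_j}]$, one for each $j\in S_i$. So $[a^N,b^B]$
is a product of conjugates of $[a,b^{r_1}],\dots,[a,b^{r_k}]$ in some
order. The rule $uv=v(v^{-1}uv)$ puts the factors in the order required
by \eqref{eq:pack}.

Conversely, suppose that \eqref{eq:pack} has a solution. Map $F(A)$ to
$GL_2(\mathbb{Z}[t,t^{-1}])$ by
\[
a\mapsto\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad b\mapsto T(1),
\qquad\text{where } T(h)=\begin{pmatrix}1&h\\0&1\end{pmatrix},
\]
sending any other generator to the identity. The value of $z_j$ goes to
a matrix
$Z_j=\left(\begin{smallmatrix}1&*\\0&t^{m_j}\end{smallmatrix}\right)$
with $m_j\in\mathbb{Z}$, and $Z_j^{-1}T(h)Z_j=T(t^{m_j}h)$. Likewise
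$[a^m,b^r]$ goes to $T(r(1-t^m))$. So \eqref{eq:pack} gives
$(1-t)\sum_j r_jt^{m_j}=B(1-t^N)$, that is,
\[
\sum_{j=1}^k r_jt^{m_j}=B(1+t+\dots+t^{N-1}).
\]
The $r_j$ are positive, so every $m_j$ lies in $\{0,\dots,N-1\}$, and
the sets $S_i=\{j:m_j=i\}$ form a packing. This proves the equivalence,
and with Theorem \ref{thm:np} the last assertion follows.
\end{proof}

\end{document}
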